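\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,a4wide}
\def\R{\mathbb R}
\def\P{\mathbb P}
\def\J{\mathbb J}
\def\g{\mathfrak g}
\def\Rm{{\rm Rm}}
\def\id{{\rm id}}
\def\Sym{\operatorname{Sym}}
\def\cost{\operatorname{cost}}
\def\Supp{\operatorname{Supp}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[Franks' lemma for Taylor series]{Franks' lemma for Taylor series of Poincar\'e maps: optimal estimates and an obstruction for germs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a uniform Franks' lemma for the whole Taylor series of the Poincar\'e map of a geodesic arc, by conformal perturbations and with an optimal estimate in every $C^r$ norm. We find the exact order of the cost of each perturbation of the linear part, and we show that the lemma fails for smooth germs.
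\end{abstract}

\maketitle

\section{Introduction}

Franks' lemma \cite{Fr} says that a small change of the derivative of a diffeomorphism along a finite set is produced by a $C^1$-small change of the diffeomorphism, with a bound that does not depend on the set. It reduces many questions of stability theory to linear algebra. The analogous problem for geodesic flows is harder, because only the metric may be changed. If we stay in a conformal class, which by Maupertuis' principle amounts to adding a potential in the sense of Ma\~n\'e, a single function of $n$ variables has to act on a map of $2n-2$ variables.

A Franks' lemma for geodesic flows was proved by Contreras and Paternain \cite{CP} on surfaces, and by Contreras \cite{Co} in all dimensions under the assumption that the curvature matrix has simple eigenvalues somewhere along the arc (see also \cite{La,Vi}). Rifford and Ruggiero \cite{RR} brought control theory into the subject. Lazrag, Rifford and Ruggiero \cite{LRR} then removed the curvature assumption: a change of size $\delta$ of the linearized Poincar\'e map is produced by a conformal factor of $C^2$ norm at most $K\sqrt\delta$. There are versions for magnetic flows \cite{AC} and, under a simple eigenvalue assumption, for Tonelli Lagrangians \cite{CMP}. All these results concern the linear part of the Poincar\'e map. For higher jets, the theorems of Klingenberg and Takens \cite{KT} and of Carballo and Miranda \cite{CM} move a finite jet into any open invariant set whose closure contains it. They treat one orbit at a time and give no estimate.

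We need some notation. Let $(M,g)$ be a smooth compact Riemannian manifold of dimension $n=m+1\geq2$. Geodesics have unit speed. Given a geodesic $\gamma:[0,T]\to M$, we fix a parallel orthonormal frame $e_1,\dots,e_m$ of its normal bundle and use the Fermi coordinates $(t,x)\mapsto\exp_{\gamma(t)}\sum x_ie_i(t)$. The cylinder $\mathcal C(I;\rho)$ is the image of $I\times\{|x|<\rho\}$. The unit covectors near $\dot\gamma(t)$ whose base point has first coordinate $t$ form a section $\Sigma_t$, with Darboux coordinates $z=(x,p)\in\R^{2m}$. The Poincar\'e map $\P_g:\Sigma_0\to\Sigma_T$ is thus a \emph{symplectic germ}, by which we mean a germ of smooth symplectic map of $\R^{2m}$ fixing $0$. Its differential at $0$ is $P_g(\gamma)=S(T)$, where
$$
\dot S=\begin{pmatrix}0&I\\-R(t)&0\end{pmatrix}S,\qquad S(0)=I,\qquad R_{ij}=\langle\Rm(e_i,\dot\gamma)\dot\gamma,e_j\rangle .
$$
For a symplectic germ $\kappa$, let $|\kappa|_k$ be the norm of the Taylor polynomial of degree $k$ of $\kappa-\id$. We call $\gamma$ \emph{non-overlapping} if $\gamma(s)=\gamma(t)$ for only finitely many pairs $s\ne t$. This excludes only the arcs that run more than once around a closed geodesic. Some such restriction is needed, since the return map of a doubly covered geodesic is always a square. Here is the main theorem.

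\begin{theorem}[Franks' lemma for Taylor series]\label{main}
For every $T>0$ and every integer $r\geq2$ there are $\delta_0,\tau,K>0$ with the following property. For each non-overlapping geodesic $\gamma:[0,T]\to M$ there are an open interval $I\subset[0,T]$ of length $\tau$ and $\bar\rho>0$ such that, for all $\delta\in(0,\delta_0)$, all $\rho\in(0,\bar\rho)$ and every symplectic germ $\kappa$ with $|\kappa|_{r-1}\leq\delta$, some smooth metric $h=(1+\sigma)g$ satisfies:
\begin{enumerate}
\item $\gamma$ is a geodesic of $h$;
\item $\Supp\sigma\subset\mathcal C(I;\rho)$, and this cylinder meets $\gamma$ only along $\gamma(I)$;
\item $\P_h$ and $\P_g\circ\kappa$ have the same Taylor series at $0$;
\item $\|\sigma\|_{C^j}\leq K\rho^{2-j}\sqrt\delta$ for $2\leq j\leq r$.
\end{enumerate}
If $n=2$, then $\sqrt\delta$ can be replaced by $\delta$. If $T$ is less than the injectivity radius, then $\bar\rho$ does not depend on $\gamma$.
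\end{theorem}

Taking $r=2$ and keeping only the linear part of (3), one recovers \cite[Theorem 1.1]{LRR} for these arcs. Note that nothing is assumed on the terms of $\kappa$ of degree $\geq r$. For instance, the return map of a prime closed geodesic can be made linear to infinite order by an arbitrarily $C^2$-small conformal perturbation. We shall see that for $n\geq3$ neither exponent in (4) can be improved.

The proof uses little Riemannian geometry, and it applies under the nondegeneracy condition considered by Aslani and Bernard \cite{AB}.

\begin{theorem}\label{ham}
Let $H:T^*M\to\R$ be smooth. Let $\mathcal K\subset T^*M$ be a compact set on which $\partial_pH\neq0$ and $\partial^2_pH$ is nondegenerate on $\ker\partial_pH$. For all small $\tau>0$ and all $r\geq2$ there are $\delta_0,\bar\rho,K>0$ such that the following holds for each orbit segment of duration $\tau$ starting in $\mathcal K$. If $0<\delta<\delta_0$, $0<\rho<\bar\rho$ and $|\kappa|_{r-1}\leq\delta$, there is a smooth potential $V$, supported within distance $\rho$ of the projected segment, such that the segment is an orbit of $H+V$ with the same energy, the Poincar\'e maps $\P_{H+V}$ and $\P_H\circ\kappa$ on this energy level have the same Taylor series, and $\|V\|_{C^j}\leq K\rho^{2-j}\sqrt\delta$ for $2\leq j\leq r$.
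\end{theorem}

The sections and coordinates are described in Section \ref{secmain}. A Tonelli Hamiltonian satisfies the hypothesis wherever $\partial_pH\ne0$, so no generic assumption is needed.

For the linear part we can determine, up to a constant factor, the size of the smallest perturbation that reaches a given target. We use the scalar product $\langle\Lambda,Y\rangle=\operatorname{tr}(\Lambda^*Y)$ on matrices, and we set $\J=\left(\begin{smallmatrix}0&I\\-I&0\end{smallmatrix}\right)$. For a symmetric $2m\times2m$ matrix $Y$, let $\cost_\gamma(Y)$ be the infimum of $\|\sigma\|_{C^2}$ over all smooth metrics $h=(1+\sigma)g$ which have $\gamma$ as a geodesic and satisfy $P_h(\gamma)=P_g(\gamma)e^{\J Y}$. Let $Z(t)$ be the matrix formed by the first $m$ rows of $S(t)$; its columns are Jacobi fields of $g$. Define $\mathfrak c_\gamma(Y)$ as the least $\epsilon\geq0$ such that
\begin{equation}\label{defc}
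|\langle\Lambda,Y\rangle|\leq\epsilon\int_0^T|Z(t)\Lambda Z(t)^*|\,dt+\epsilon^2|\Lambda|\qquad\text{for all symmetric }\Lambda .
\end{equation}
Clearly $\mathfrak c_\gamma(Y)\leq|Y|^{1/2}$.

\begin{theorem}\label{thmcost}
Given $n,T,b$, there are $\delta_0,K>0$, depending on nothing else, such that for every non-overlapping geodesic $\gamma:[0,T]\to M$ with $|R(t)|\leq b$ and every symmetric $Y$ with $|Y|\leq\delta_0$,
$$
K^{-1}\,\mathfrak c_\gamma(Y)\leq\cost_\gamma(Y)\leq K\,\mathfrak c_\gamma(Y).
$$
Moreover, let a non-overlapping geodesic of any length, with $|R|\leq b$, be cut into arcs $\gamma_i$ of lengths $\geq T$, and let $|Y_i|\leq\delta\leq\delta_0$. Then a single metric $h=(1+\sigma)g$ with $\|\sigma\|_{C^2}\leq K\sqrt\delta$ preserves this geodesic and satisfies $P_h(\gamma_i)=P_g(\gamma_i)e^{\J Y_i}$ for all $i$.
\end{theorem}

\begin{corollary}\label{dich}
Let $\gamma$ be non-overlapping. If no nonzero skew-symmetric matrix commutes with all the matrices $R(t)$, then $\cost_\gamma(Y)\leq K_\gamma|Y|$ for small $Y$. If a skew-symmetric $\Omega\neq0$ commutes with all of them, then the cost of reaching $P_g(\gamma)\operatorname{diag}(e^{s\Omega},e^{s\Omega})$ is of exact order $|s|^{1/2}$ as $s\to0$.
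\end{corollary}

The first case contains the assumption of \cite{Co}. The second occurs along every arc when $n\geq3$ and the curvature is constant. So the square root in \cite{LRR} and in Theorem \ref{main} is optimal.

It remains to ask whether the germ $\P_g\circ\kappa$ itself can be realized. Burago and Ivanov \cite{BI} proved a realization theorem of this kind for Finsler perturbations. Recently Liu, Liu, Ures and Zhang \cite{LLUZ} obtained one for conformal perturbations of the round two-sphere, along a whole great circle. Along short arcs the answer is negative, even if all Riemannian perturbations are allowed.

\begin{theorem}[No Franks' lemma for germs]\label{germ}
Let $\gamma:[0,T]\to M$ be any geodesic. There are symplectic diffeomorphisms $\kappa$ of $\R^{2m}$, arbitrarily $C^\infty$-close to the identity and tangent to it to infinite order at $0$, with the following property. Let $h$ be a smooth metric which equals $g$ near $\gamma(0)$ and $\gamma(T)$, has $\gamma$ as a geodesic, and satisfies $\P_h=\P_g\circ\kappa$ near $0$. Then, for some $t\in[0,T]$, a plane containing $\dot\gamma(t)$ has $h$-sectional curvature at least $\pi^2/T^2$.
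\end{theorem}

Thus no $C^2$-small perturbation realizes $\kappa$ if $g$ has curvature less than $\pi^2/T^2$ along $\gamma$. This covers all short arcs, all arcs in nonpositive curvature, and all arcs of length less than $\pi$ on the unit sphere. In particular, conclusion (3) of Theorem \ref{main} cannot be strengthened to an equality of germs. We do not decide the realization of germs along general long arcs.

Section \ref{seccontrol} contains a second-order controllability result in the group of symplectic jets. As in \cite{LRR}, it rests on the second variation of the End-Point mapping (see \cite{AS} for the general theory). We compute this variation only for a free particle, and we reduce to that case by a dilation, a standard device in local controllability \cite{Su}. Theorems \ref{main} and \ref{ham} are proved in Section \ref{secmain}, and Theorems \ref{thmcost} and \ref{germ} in Section \ref{secother}. The convexity inequality behind Theorem \ref{germ} is proved in the Appendix.

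\section{Preliminaries in control theory}\label{seccontrol}

\subsection{The End-Point mapping}

Fix $m,k\geq1$. Let $\mathcal G$ be the Lie group of $k$-jets of symplectic germs. Through $f\mapsto X_f=\J\nabla f$, its Lie algebra is the space $\g$ of polynomials in $z=(x,p)$ whose monomials have degrees $2,\dots,k+1$. Up to a sign, the Lie bracket is the Poisson bracket $\{\cdot,\cdot\}$ truncated at degree $k+1$. A \emph{control} on $[0,\tau]$ is a continuous family $V(t,x)$ of elements of $\g$ that do not depend on $p$. We set $\|V\|=\max_t|V(t,\cdot)|$.

A \emph{system} on $[0,\tau]$ is a smooth function $F(t,z,v)$, defined for $(z,v)$ near $0$ in $\R^{2m}\times\R$, such that $F$ and $\partial_zF$ vanish at $(t,0,0)$. Let $F_t$ be the Taylor polynomial of degree $k+1$ of $F(t,\cdot,\cdot)$ at $0$, and let $|F_t|$ be the largest modulus of its coefficients. The system is \emph{$b$-regular} if for all $t$
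$$
|F_t|\leq b,\qquad\partial_vF(t,0,0)=1,\qquad|G(t)^{-1}|\leq b,\qquad|\dot G(t)|\leq b,
$$
where $G(t)=\partial_p^2F(t,0,0)$ is required to be invertible.

Let $\Phi^V_t$ be the flow of the time-dependent Hamiltonian $F(t,z,V(t,x))$. It fixes $0$. Its $k$-jet solves a right-invariant differential equation on $\mathcal G$, whose right-hand side is linear in $F_t$ and polynomial in $V(t,\cdot)$. We define
$$
E(V)=(\Phi^0_\tau)^{-1}\circ\Phi^V_\tau,\qquad e(V)=\log\bigl(j^kE(V)\bigr)\in\g .
$$
We use two consequences of Gronwall's lemma, valid for systems with $\max_t|F_t|\leq b$ and with constants depending only on $m,k,\tau,b$. First, $e$ is defined on a ball $\|V\|\leq c$, where its first three derivatives are bounded. In particular
\begin{equation}\label{exp}
e(V)=LV+Q(V)+O(\|V\|^3),
\end{equation}
with $L$ linear and $Q$ quadratic. Second, $L$ and $Q$ are Lipschitz functions of $F$ for the distance $\int_0^\tau|F_t-F'_t|\,dt$.

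\subsection{A second-order controllability result}

\begin{proposition}\label{control}
Given $m,k,\tau,b$, there are $c,C>0$ and a finite-dimensional space $\mathcal U$ of smooth controls supported in $(0,\tau)$ with the following property. Let $F$ be $b$-regular, and let $\chi:[0,\tau]\to[0,1]$ be a smooth function such that $\{\chi\neq1\}$ has measure at most $c$. For every control $V_*$ and every $y\in\g$ with $\|V_*\|,|y|\leq c$, there is $W\in\mathcal U$ such that
$$
e(V_*+\chi W)=LV_*+y,\qquad\|W\|\leq C\bigl(\|V_*\|+|y|^{1/2}\bigr).
$$
If $m=1$ and $V_*=0$, we can ensure $\|W\|\leq C|y|$.
\end{proposition}

Theorems \ref{main} and \ref{ham} need only the case $V_*=0$, $\chi=1$.

\subsection{The free particle}

For an invertible symmetric matrix $G$, consider the system $F^G=\frac12p\cdot Gp+v$ on $[0,1]$. Here $E(V)$ is the time-one map of the Hamiltonian $f_t(z)=V(t,x+tGp)$. The first two terms of the Magnus expansion give
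\begin{equation}\label{magnus}
L_GV=\int_0^1f_t\,dt,\qquad Q_G(V)=\pm\frac12\iint_{s<t}\{f_s,f_t\}\,ds\,dt,
\end{equation}
with a fixed sign that plays no role. If $V,V'$ are supported in disjoint intervals, then $Q_G(V+V')-Q_G(V)-Q_G(V')=\pm\frac12\{L_GV,L_GV'\}$. Hence
\begin{equation}\label{add}
Q_G\text{ is additive on elements of }\ker L_G\text{ supported in disjoint intervals.}
\end{equation}

\begin{lemma}\label{model}
For every open interval $J\subset(0,1)$ and every $y\in\g$, there are smooth controls $V,W$ supported in $J$ such that $L_GV=0$ and $Q_G(V)+L_GW=y$. If $m=1$, we can take $V=0$.
\end{lemma}

\begin{proof}
For $a\in\R^m$, put $\ell_a(t)=a\cdot x+t\,a\cdot Gp$. Let $\mathcal W\subset\g$ be spanned by the homogeneous polynomials of degrees $2,\dots,k+1$ in the two linear forms $a\cdot x$ and $a\cdot Gp$, as $a$ ranges over $\R^m$. The operator $L_G$ sends $\phi(t)(a\cdot x)^d$ to $\int\phi(t)\ell_a(t)^d\,dt$, and finitely many moments of $\phi\in C_c^\infty(J)$ can be prescribed at will. So every element of $\mathcal W$ is of the form $L_GW$ with $W$ supported in $J$. If $m=1$, then $\mathcal W=\g$ and we are done.

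Let $I\subset J$ be an open interval. Take $\alpha,\beta\geq1$ with $\alpha+\beta\leq k+1$, vectors $a,a'\in\R^m$ and functions $\phi,\psi\in C_c^\infty(I)$, and set
\begin{equation}\label{test}
V=\phi^{(\alpha+2)}(t)\,(a\cdot x)^{\alpha+1}+\psi^{(\beta+2)}(t)\,(a'\cdot x)^{\beta+1}.
\end{equation}
Integration by parts gives $L_GV=0$. We have $\{\ell_a(s),\ell_{a'}(t)\}=(t-s)\,a\cdot Ga'$. In \eqref{magnus}, the bracket of either summand of \eqref{test} with itself contributes an element of $\mathcal W$. Therefore, modulo $\mathcal W$,
\begin{equation}\label{cross}
Q_G(V)\equiv\pm\tfrac{(\alpha+1)(\beta+1)}2\,(a\cdot Ga')\iint|t-s|\,\phi^{(\alpha+2)}(s)\,\psi^{(\beta+2)}(t)\,\ell_a(s)^\alpha\ell_{a'}(t)^\beta\,ds\,dt .
\end{equation}

We claim that, for each fixed $I$, these classes span $\g/\mathcal W$. Let $\mu$ be a linear form on $\g$ that kills $\mathcal W$ and all the expressions \eqref{cross}. Fix $\alpha,\beta$ and $a,a'$ with $a\cdot Ga'\neq0$, and write
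$$
q(s,t):=\mu\bigl(\ell_a(s)^\alpha\ell_{a'}(t)^\beta\bigr)=\sum_{j=0}^\beta q_j(s)(s-t)^j,
$$
where the $q_j$ are polynomials. The function $\psi^{(\beta+2)}$ is orthogonal to the polynomials of degree at most $\beta+1$. Hence
\begin{align*}
\Gamma(s)&:=\int|t-s|\,q(s,t)\,\psi^{(\beta+2)}(t)\,dt=2\int_{t<s}(s-t)\,q(s,t)\,\psi^{(\beta+2)}(t)\,dt\\
&=2\sum_{j=0}^\beta(j+1)!\,q_j(s)\,\psi^{(\beta-j)}(s).
\end{align*}
By assumption $\int\Gamma\phi^{(\alpha+2)}=0$ for all $\phi\in C_c^\infty(I)$, so $\Gamma$ is a polynomial on $I$. It has compact support in $I$, so it vanishes. The derivatives of $\psi$ at a point of $I$ are arbitrary, so all the $q_j$ vanish and $q=0$. The coefficient of $t^\beta$ in $q(0,t)$ gives
$$
\mu\bigl((a\cdot x)^\alpha(a'\cdot Gp)^\beta\bigr)=0 .
$$
By continuity this holds for all $a,a'$. Since $G$ is invertible, these products span the polynomials of bidegree $(\alpha,\beta)$ in $(x,p)$. The polynomials of bidegree $(d,0)$ or $(0,d)$ lie in $\mathcal W$. So $\mu=0$, which proves the claim.

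Now take $\dim\g/\mathcal W$ disjoint subintervals of $J$. By the claim we can choose in each of them, successively, a control \eqref{test} so that the classes \eqref{cross} form a basis of $\g/\mathcal W$. Each class is linear in $\psi$, so it can be multiplied by any real number, of either sign. By \eqref{add}, a sum $V$ of such controls satisfies $Q_G(V)\equiv y$ modulo $\mathcal W$. The difference is of the form $L_GW$.
\end{proof}

For a nearby system the rank of $L$ may jump. We deal with this by using many copies of the controls just constructed.

\begin{lemma}\label{robust}
Given $G$ and $b$, there are $\eta,c,C>0$ and a finite-dimensional space $\mathcal U$ of smooth controls supported in $(0,1)$ with the following property. For every system $F$ on $[0,1]$ with $|F_t|\leq b$ and $\int_0^1|F_t-F^G|\,dt\leq\eta$, there is a continuous map $w:\g\to\mathcal U$ such that
\begin{equation}\label{approx}
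\|w(y)\|\leq C|y|^{1/2},\qquad|e(w(y))-y|\leq\tfrac13|y|\qquad\text{for }|y|\leq c .
\end{equation}
If $m=1$, then $\|w(y)\|\leq C|y|$.
\end{lemma}

\begin{proof}
Let $N=\dim\g$, and let $y_1,\dots,y_{2N}$ be the vectors of a basis of $\g$ and their opposites. Choose disjoint intervals $J_{ij}\subset(0,1)$ for $1\leq i\leq2N$ and $0\leq j\leq N$. Let $V_{ij},W_{ij}$ be given by Lemma \ref{model} for $J_{ij}$ and $y_i$, and let $\mathcal U$ be their span.

Given $F$, the $N+1$ vectors $LV_{i0},\dots,LV_{iN}$ are linearly dependent. Choose numbers $c_{ij}$ with $\sum_jc_{ij}^2=1$ and $\sum_jc_{ij}LV_{ij}=0$. Write $y=\sum s_iy_i$, where the $s_i\geq0$ are the positive and negative parts of the coordinates of $y$. Set
$$
V(y)=\sum_{i,j}\sqrt{s_i}\,c_{ij}V_{ij},\qquad W(y)=\sum_{i,j}s_i\,c_{ij}^2W_{ij},\qquad w=V+W .
$$
Then $\|V(y)\|\leq C|y|^{1/2}$, $\|W(y)\|\leq C|y|$ and $LV(y)=0$. By \eqref{add}, $Q_G(V(y))+L_GW(y)=y$. So \eqref{exp} yields
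$$
e(w(y))=LW(y)+Q(V(y))+O(|y|^{3/2})=y+O(\eta|y|)+O(|y|^{3/2}),
$$
with constants independent of $F$ and $\eta$. It remains to take $\eta$ and $c$ small. If $m=1$, then $V=0$.
\end{proof}

\subsection{Proof of Proposition \ref{control}}

The matrices $G(0)$ of $b$-regular systems lie in a compact set of invertible matrices. By a finite covering, Lemma \ref{robust} holds with the same $\eta,c,C,\mathcal U$ for all of them. For $0<\lambda\leq\min(1,\tau)$, define a system on $[0,1]$ by
$$
\tilde F(s,x,p,v)=\lambda^{-2}F\bigl(\lambda s,\lambda^2x,\lambda p,\lambda^2\chi(\lambda s)v\bigr).
$$
The coefficient of $x^\alpha p^\beta v^l$ is multiplied by $\chi^l\lambda^{2|\alpha|+|\beta|+2l-2}$. Among the monomials that occur in $F_t$, the exponent of $\lambda$ is zero for $v$ and for the $p_ip_j$, and is at least $1$ for all the others. Therefore $|\tilde F_s|\leq b$ and
$$
\int_0^1|\tilde F_s-F^{G(0)}|\,ds\leq C\lambda+C\lambda^{-1}\operatorname{meas}\{\chi\neq1\}.
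$$
We fix $\lambda$, and then the bound on the measure, so that the right-hand side is at most $\eta$. Lemma \ref{robust} then applies to $\tilde F$.

To a control $\tilde W$ supported in $(0,1)$ we associate $W(t,x)=\lambda^2\tilde W(t/\lambda,x/\lambda^2)$, which is supported in $(0,\lambda)$. The map $(x,p)\mapsto(\lambda^2x,\lambda p)$ conjugates the flow of $\tilde F$ with control $\tilde W$ at time $s$ to the flow of $F$ with control $\chi W$ at time $\lambda s$. This map multiplies the symplectic form by a constant. So $e_F(\chi W)=\mathcal A\,e_{\tilde F}(\tilde W)$ for a linear automorphism $\mathcal A$ of $\g$ which depends only on $\lambda$. Replace the norm of $\g$ by $|\mathcal A^{-1}\cdot|$. We obtain a continuous map $w$, with values in a fixed finite-dimensional space of smooth controls, such that $\|w(y)\|\leq C|y|^{1/2}$ and $|e(\chi w(y))-y|\leq|y|/3$ for $|y|\leq c$.

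Let $\epsilon=C_1\|V_*\|+(3|y|)^{1/2}$. If $C_1$ is a large constant and $\epsilon$ is small, the bound on the second derivative of $e$ gives, for $|y'|\leq\epsilon^2$,
$$
\bigl|e(V_*+\chi w(y'))-e(\chi w(y'))-LV_*\bigr|\leq C\|V_*\|\,(\|V_*\|+\epsilon)\leq\epsilon^2/3 .
$$
So the continuous map $y'\mapsto y'+LV_*+y-e(V_*+\chi w(y'))$ sends the ball $|y'|\leq\epsilon^2$ into itself. By Brouwer's theorem it has a fixed point $y'$, and $W=w(y')$ is the required control. If $m=1$ and $V_*=0$, then $\|W\|\leq C|y'|\leq3C|y|$. \qed

\section{Proofs of Theorems \ref{main} and \ref{ham}}\label{secmain}

\subsection{From finite jets to Taylor series}

The germs $\Phi^V_t$ and $E(V)$ make sense for any smooth function $V(t,x)=O(|x|^2)$. Their Taylor series depend only on the Taylor series of $V$ in $x$ along $x=0$.

\begin{proposition}\label{series}
Given $m,\tau,b$ and $r=k+1\geq2$, there are $\delta_0,K>0$ with the following property. Let $F$ be $b$-regular, let $0<\delta<\delta_0$, $0<\rho\leq1$ and $|\kappa|_k\leq\delta$. Then there is a smooth $V(t,x)=O(|x|^2)$, compactly supported in $(0,\tau)\times\{|x|<\rho\}$, such that $E(V)$ and $\kappa$ have the same Taylor series and $\|V\|_{C^j}\leq K\rho^{2-j}\sqrt\delta$ for $2\leq j\leq r$. If $m=1$, then $\sqrt\delta$ can be replaced by $\delta$.
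\end{proposition}

Let $\mathcal H_d$ be the space of homogeneous polynomials of degree $d$ in $z$, and let $\pi(x,p)=x$. Fix a compact interval $J\subset(\tau/2,\tau)$. For a control $U$, write $M_t=D\Phi^U_t(0)$. We call $U$ \emph{$d$-general} if $\mathcal H_d$ is spanned by the polynomials $f(\pi M_tz)$, where $t$ is interior to $J$ and $f$ is homogeneous of degree $d$. This notion and the argument for the next lemma come from \cite{KT} and \cite{CM}.

\begin{lemma}\label{general}
In the Fr\'echet space of smooth controls which are quadratic in $x$ and supported in $J$, those which are $d$-general for every $d\geq3$ are dense.
\end{lemma}

\begin{proof}
Being $d$-general is an open condition. By Baire's theorem it suffices to prove density for one $d$. Let $N=\dim\mathcal H_d$. For $A_1,\dots,A_N\in\mathrm{Sp}(m)$, consider the determinant of the $N$ polynomials $((A_iz)_1)^d$ in a basis of $\mathcal H_d$. It is analytic on the connected manifold $\mathrm{Sp}(m)^N$. It is not identically zero, because every nonzero linear form is the first row of a symplectic matrix and the $d$-th powers of linear forms span $\mathcal H_d$. So it is nonzero on a dense set.

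Given $U$, choose $t_0<\dots<t_N$ in the interior of $J$. Apply Proposition \ref{control}, with $k=1$, to the system $F(t,z,U(t,x)+v)$ on each $[t_{i-1},t_i]$. It shows that $(M_{t_1},\dots,M_{t_N})$ can be moved to any nearby $N$-tuple by adding to $U$ a small element of a fixed finite-dimensional space of smooth quadratic controls supported in $J$. This proves density.
\end{proof}

\begin{proof}[Proof of Proposition \ref{series}]
By Lemma \ref{general}, choose $U$ which is $d$-general for all $d\geq3$ and whose coefficients have $C^r$ norm at most $\delta$. If $W$ is supported in $(0,\tau/2)$, then $E(U+W)=E(U)\circ E(W)$. The $k$-jet of $E(U)^{-1}\circ\kappa$ is within $C\delta$ of the identity. So Proposition \ref{control} on $[0,\tau/2]$ gives $W$ such that $E(U+W)$ and $\kappa$ have the same $k$-jet, with $\|W\|\leq C\sqrt\delta$ (or $C\delta$ if $m=1$). Since $W$ lies in a fixed finite-dimensional space, its $t$-derivatives of order at most $r$ obey the same bound. For $t\in J$, adding $W$ multiplies $M_t$ on the right by a constant invertible matrix. Hence $U+W$ is still $d$-general for all $d\geq3$. From now on, $M_t$ refers to $U+W$.

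We next construct by induction, for $d\geq k+2$, functions $V_d(t,x)$ which are homogeneous of degree $d$ in $x$ and supported in $t\in J$. Suppose that $V'=U+W+\sum_{i<d}V_i$ satisfies $E(V')=\kappa+O(|z|^{d-1})$. The first nonlinear term of a symplectic germ tangent to the identity is a Hamiltonian vector field. So there is $f\in\mathcal H_d$ with
$$
\kappa=E(V')\circ(\id+X_f)+O(|z|^d).
$$
Since $\partial_vF(t,0,0)=1$, adding $V_d$ to $V'$ changes the Hamiltonian by $V_d+O(|z|^{d+1})$. As $d\geq3$, this does not change $M_t$, and
$$
E(V'+V_d)=E(V')\circ(\id+X_{f'})+O(|z|^d),\qquad f'(z)=\int_JV_d(t,\pi M_tz)\,dt .
$$
A linear form on $\mathcal H_d$ which kills all such $f'$ kills the polynomials in the definition of $d$-generality, so it is zero. Hence we can choose $V_d$ with $f'=f$, which completes the induction.

We sum the series as in Borel's lemma. Let $\zeta(x)$ be a smooth function supported in $|x|\leq1/2$ and equal to $1$ near $0$. The $C^{d-1}$ norm of $\zeta(x/\rho_d)V_d$ is $O(\rho_d)$, so we can choose $\rho_d\leq\rho$ for which it is at most $2^{-d}\delta$. Then
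$$
V=\zeta(x/\rho)(U+W)+\sum_{d\geq k+2}\zeta(x/\rho_d)V_d
$$
converges in $C^\infty$, and $E(V)$ has the Taylor series of $\kappa$. The sum over $d$ has $C^r$ norm at most $\delta$, because $d-1\geq r$. The first term has $C^j$ norm at most $C\rho^{2-j}\sqrt\delta$ (or $C\rho^{2-j}\delta$ if $m=1$), because $U+W=O(|x|^2)$.
\end{proof}

\subsection{Proof of Theorem \ref{ham}}

If $\tau$ is small, every orbit segment of duration $\tau$ starting in $\mathcal K$ stays in a compact set where the hypotheses hold, and it projects to an embedded curve $q(t)$. We use the coordinates $(t,x)\mapsto\exp_{q(t)}\sum x_ie_i(t)$, where $(e_i)$ is an orthonormal frame of the normal bundle of $q$, parallel for the normal connection of $g$. Let $(p_0,p)$ be the dual coordinates. The section $\Sigma_t$ is the part of the energy level $\{H=H_0\}$ of the segment on which the first coordinate equals $t$. Along the orbit we have $x=0$, $p=\bar p(t)$, $\partial_{p_0}H=1$ and $\partial_pH=0$. The Darboux coordinates on $\Sigma_t$ are $(x,p-\bar p(t))$.

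Near the orbit, solve $H(t,x,p_0,p)+v=H_0$ in the form $p_0=-\hat F(t,x,p,v)$. When they are parametrized by the coordinate $t$, the orbits of $H+V$ of energy $H_0$ solve Hamilton's equations for $\hat F(t,x,p,V(t,x))$. In the centered coordinates this Hamiltonian becomes $F(t,x,p,V(t,x))$, where
$$
F(t,x,p,v)=\hat F(t,x,\bar p(t)+p,v)+\dot{\bar p}(t)\cdot x-\hat F(t,0,\bar p(t),0).
$$
This is a system, since the origin is an equilibrium. Implicit differentiation gives $\partial_vF=1$ and $\partial_p^2F=\partial_p^2H$ at $(t,0,0)$. The latter matrix is the restriction of the fiberwise Hessian of $H$ to the kernel of its fiberwise differential, so it is invertible. The initial points and frames range over a compact set. Hence the charts have a uniform size and uniformly bounded derivatives, and $F$ is $b$-regular for a uniform $b$. Proposition \ref{series} now gives the result. \qed

\subsection{Proof of Theorem \ref{main}}

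Cut $[0,T]$ into $N$ intervals shorter than the injectivity radius. If two of the corresponding arcs had two common points, they would share the minimizing segment between these points, and $\gamma$ would overlap. So at most $N^2$ times $t$ correspond to multiple points of $\gamma$ (compare \cite[Lemma 3.1]{LRR}). Hence there is an interval $I=(\bar t,\bar t+\tau)$ whose closure contains no such time, where $\tau$ depends only on $T$ and $g$ and can be taken small. For small $\bar\rho\leq1$, the cylinder $\mathcal C(I;\bar\rho)$ is embedded and meets $\gamma$ only along $\gamma(I)$. If $T$ is less than the injectivity radius, $\bar\rho$ is uniform by compactness.

The unit cotangent bundle of $h=(1+\sigma)g$ is the level $\{H+V=\frac12\}$, where $H$ is half the squared $g$-norm and $V=-\sigma/2$. So the Poincar\'e maps of $h$ are those of $H+V$, and the coordinates of the previous proof are Fermi coordinates. Let $\Phi:\Sigma_0\to\Sigma_{\bar t}$ be the Poincar\'e map of $g$. For $V=O(|x|^2)$ supported in $\mathcal C(I;\bar\rho)$, we have
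$$
\P_h=\P_g\circ\Phi^{-1}\circ E(V)\circ\Phi ,
$$
where $E$ refers to the interval $I$. The $(r-1)$-jets of $\Phi^{\pm1}$ are uniformly bounded, so $|\Phi\circ\kappa\circ\Phi^{-1}|_{r-1}\leq C\delta$. Proposition \ref{series}, applied to this germ, gives (2), (3) and (4). If $\delta_0$ is small, then $1+\sigma>0$. Finally (1) holds because $\sigma$ and $d\sigma$ vanish along $\gamma$. \qed

\section{Proofs of Theorems \ref{thmcost} and \ref{germ}}\label{secother}

\subsection{Proof of Theorem \ref{thmcost}}

The curve $\gamma$ is a unit speed geodesic of $h=(1+\sigma)g$ exactly when $\sigma$ and $d\sigma$ vanish along it. The frame $(e_i)$ is then still orthonormal and parallel, and the curvature matrix of $h$ is $R+u$, where $u_{ij}=-\frac12\operatorname{Hess}\sigma(e_i,e_j)$. Thus $\|u\|:=\max_t|u(t)|\leq C\|\sigma\|_{C^2}$.

Conversely, let $u$ be a smooth family of symmetric matrices, with compact support in the set $\mathcal T\subset(0,T)$ of times which do not correspond to multiple points. For small $\rho$, the formula $\sigma=-\zeta(x/\rho)\,x\cdot u(t)x$ defines a function on $M$ which produces $R+u$. The terms of its first two covariant derivatives that involve $\dot u$, $\ddot u$ or Christoffel symbols tend to $0$ with $\rho$. So for small $\rho$,
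\begin{equation}\label{real}
\|\sigma\|_{C^2}\leq C_n\|u\| .
\end{equation}

We apply Section \ref{seccontrol} with $k=1$ to
$$
F=\tfrac12|p|^2+\tfrac12x\cdot R(t)x+v,\qquad V=\tfrac12x\cdot u(t)x .
$$
This system is $b'$-regular with $b'$ depending only on $n$ and $b$. Identify $Y$ with $\frac12z\cdot Yz\in\g$. For small $u$ and $Y$, the equation $P_h(\gamma)=P_g(\gamma)e^{\J Y}$ reads $e(u)=Y$. Variation of constants gives $Lu=\int_0^TZ^*uZ\,dt$, so that
\begin{equation}\label{dual}
\langle\Lambda,Lu\rangle=\int_0^T\langle Z\Lambda Z^*,u\rangle\,dt .
\end{equation}

\emph{Lower bound.} Suppose that $\sigma$ reaches the target. If $\|u\|\leq c$, then $Y=Lu+O(\|u\|^2)$ by \eqref{exp}, and \eqref{dual} shows that \eqref{defc} holds with $\epsilon=C\|u\|$. If $\|u\|>c$, then $\mathfrak c_\gamma(Y)\leq\delta_0^{1/2}\leq C\|u\|$. In both cases $\mathfrak c_\gamma(Y)\leq C\|\sigma\|_{C^2}$.

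\emph{Upper bound.} Let $Y\neq0$ and $\epsilon=\mathfrak c_\gamma(Y)$, so that $0<\epsilon\leq\delta_0^{1/2}$. Consider the convex set
$$
\bigl\{Lu_*+y\ :\ u_*\in C_c^\infty(\mathcal T),\ \|u_*\|\leq\epsilon,\ |y|\leq\epsilon^2\bigr\}.
$$
The complement of $\mathcal T$ is finite, so by \eqref{dual} the support function of this set is the right-hand side of \eqref{defc}. Hence $Y$ lies in its closure, and we can write $Y=Lu_*+y$ with $u_*\in C_c^\infty(\mathcal T)$, $\|u_*\|\leq\epsilon$ and $|y|\leq2\epsilon^2$. Apply Proposition \ref{control} with $\chi$ compactly supported in $\mathcal T$. We get $u\in C_c^\infty(\mathcal T)$ with $e(u)=Y$ and $\|u\|\leq C\epsilon$. Then \eqref{real} gives the upper bound.

This construction is unchanged if finitely many more times are removed from $\mathcal T$. For the last assertion, carry it out on the initial part of length $T$ of each $\gamma_i$, avoiding the multiple points of the whole geodesic. The resulting controls have disjoint supports and norms at most $C\sqrt\delta$. We apply \eqref{real} to their sum. \qed

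\begin{proof}[Proof of Corollary \ref{dich}]
We determine the symmetric $\Lambda$ with $Z\Lambda Z^*\equiv0$. Write $S\Lambda S^*=\left(\begin{smallmatrix}A&B\\B^*&D\end{smallmatrix}\right)$, so that $A=Z\Lambda Z^*$. The Jacobi equation gives
$$
\dot A=B+B^*,\qquad\dot B=D-AR,\qquad\dot D=-RB-B^*R .
$$
If $A\equiv0$, then $B$ is skew-symmetric. So $D=\dot B$ is both symmetric and skew-symmetric, hence zero. Thus $B$ is a constant $\Omega$, and the last equation says that $\Omega$ commutes with every $R(t)$. Conversely, each such $\Omega$ gives a constant solution $\Lambda_\Omega=\left(\begin{smallmatrix}0&\Omega\\-\Omega&0\end{smallmatrix}\right)$.

In the first case of the corollary, the integral in \eqref{defc} is therefore a norm in $\Lambda$, and $\mathfrak c_\gamma(Y)\leq C_\gamma|Y|$. In the second, the target corresponds to $Y=-s\Lambda_\Omega$, and taking $\Lambda=\Lambda_\Omega$ in \eqref{defc} gives $\mathfrak c_\gamma(Y)=|Y|^{1/2}$.
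\end{proof}

This also shows that estimate (4) of Theorem \ref{main} is optimal for $n\geq3$. Take $g$ of constant curvature and $\kappa=\operatorname{diag}(e^{\delta\Omega},e^{\delta\Omega})$. The proof of the lower bound gives $\|u\|\geq c\sqrt\delta$. If $\sigma$ is supported in $\mathcal C(I;\rho)$, Taylor's formula along the geodesics normal to $\gamma$ gives $\|u\|\leq C\rho^{j-2}\|\sigma\|_{C^j}$. So $\|\sigma\|_{C^j}\geq c\rho^{2-j}\sqrt\delta$.

\subsection{Proof of Theorem \ref{germ}}

For a function $f$ on $TM$, let $\partial^kf$ be the tensor of its $k$-th derivatives along the fibers. In this subsection $\|\cdot\|$ is the $L^2$ norm for the Liouville measure of $TM$. We write $\phi^h_t$ for the geodesic flow of $h$ on the whole of $TM$, and $\phi_t=\phi^g_t$. The obstruction comes from the following inequality, which is proved in the Appendix.

\begin{lemma}\label{convex}
Let $h$ be a smooth metric on $M$, and let $k\geq2$, $\omega>0$. Let $f\in C_c^\infty(TM)$ be nonzero, and put $f_t=f\circ\phi^h_{-t}$. Assume that for $t\in[0,\ell]$ every $v\in\Supp f_t$ satisfies $|v|\leq2$ and $\Rm(\cdot,v)v\leq\omega^2\,\id$. Then $\mathcal Y(t)=\|\partial^kf_t\|^{1/k}$ satisfies
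$$
\mathcal Y''+\omega^2\mathcal Y\geq-C_{n,k}\,\max|\Rm|\;\|f\|^{1/k}\qquad\text{on }[0,\ell].
$$
Here the norms and the curvature are those of $h$, and $C_{n,k}$ depends only on $n$ and $k$.
\end{lemma}

What matters is that $\omega$ does not depend on $k$. If $\omega\ell<\pi$, Sturm comparison, applied to $\mathcal Y$ plus a constant, gives for $t\in[0,\ell]$
\begin{equation}\label{maxp}
\mathcal Y(t)\leq\frac{\mathcal Y(0)+\mathcal Y(\ell)+2\omega^{-2}C_{n,k}\max|\Rm|\,\|f\|^{1/k}}{\sin\omega\ell}.
\end{equation}
We shall build $\kappa$ from oscillations which violate \eqref{maxp} at points accumulating at $0$.

\medskip\noindent\emph{Step 1: lifting to $TM$.} Identify $TM$ with $T^*M$ through $g$, and let $\theta=\dot\gamma(0)$. For $\xi\in TM$ near $\theta$, let $z(\xi)\in\R^{2m}$ be the point at which the geodesic of $\xi/|\xi|$ crosses $\Sigma_0$. Let $\mathsf H$ be a smooth compactly supported function on $\R^{2m}$, flat at $0$, and let $\kappa$ be its time-one map. Let $\psi$ be the time-one map, near $\theta$, of
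$$
\tilde{\mathsf H}(\xi)=|\xi|\,\mathsf H(z(\xi)).
$$
This Hamiltonian is homogeneous of degree one and is a first integral of the geodesic flow. So $\psi$ is homogeneous, preserves $|\xi|$ and the Liouville form, fixes $\theta$, and satisfies $z\circ\psi=\kappa\circ z$.

Suppose that $h$ is as in the theorem, with $\P_h=\P_g\circ\kappa$ near $0$. Then $\Psi=\phi_{-T}\circ\phi^h_T$ has the same properties near $\theta$. (It is homogeneous because $\phi_{-t}\circ\phi^h_t$ does not depend on $t$ near $T$.) On unit vectors we can therefore write $\Psi(\xi)=\phi_{a(\xi)}(\psi(\xi))$ with $a(\theta)=0$. Pulling back the Liouville form gives $da=0$. Hence $\Psi=\psi$ near $\theta$, and
\begin{equation}\label{lift}
\phi^h_t=\phi_t\circ\psi\quad\text{on a fixed neighborhood of }\theta,\text{ for all }t\text{ near }T .
\end{equation}

\medskip\noindent\emph{Step 2: the oscillations.} Fix $r\geq1$ and $\eta>0$. For $j\geq1$, let $k_j=r+j+3$, and let $\ell_j>T$ tend to $T$, with $\ell_j-T$ less than the injectivity radius. Let $\varphi_j(z)$ be the coordinate $x_1$ of the image of $z$ under the Poincar\'e map $\Sigma_0\to\Sigma_{\ell_j}$ of $g$. Put
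$$
\tilde\varphi_j=\varphi_j\circ z,\qquad\nu_{j,t}=\bigl|\partial(\tilde\varphi_j\circ\phi_{-t})\bigr|\circ\phi_t .
$$
All the geodesics issued from $\gamma(\ell_j)$ cross $\Sigma_{\ell_j}$ at $x=0$, so $\nu_{j,\ell_j}(\theta)=0$. The points $\gamma(T)$ and $\gamma(\ell_j)$ are not conjugate, so $\nu_{j,T}(\theta)>0$. Choose open neighborhoods $\mathcal O_j$ of $\theta$, shrinking to $\theta$, on which
\begin{equation}\label{nu}
\nu_{j,T}>2j\,\nu_{j,\ell_j}.
\end{equation}
In particular $d\tilde\varphi_j\neq0$ on $\mathcal O_j$.

Choose disjoint small closed balls $B_j\subset\R^{2m}\setminus\{0\}$, converging to $0$, whose centers lie in $z(\mathcal O_j)$. Choose $\chi_j\in C_c^\infty(\operatorname{int}B_j)$ and $f^j\in C_c^\infty(\mathcal O_j\cap z^{-1}(\operatorname{int}B_j))$ such that
$$
w_j=|\xi|\,(\chi_j\circ z)\,X_{\tilde\varphi_j}f^j
$$
is not identically zero. For a large number $\lambda_j$, set
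$$
\mathsf H_j=\lambda_j^{-k_j}\chi_j\cos(\lambda_j\varphi_j),
$$
and let $\psi_j$ be the time-one map of $\tilde{\mathsf H}_j$. Define, with the norms of $g$,
$$
\mathcal Y_{j,0}=\|\partial^{k_j}f^j\|^{1/k_j},\qquad
\mathcal Y_{j,t}=\|\partial^{k_j}(f^j\circ\psi_j^{-1}\circ\phi_{-t})\|^{1/k_j}\quad(t=T,\ \ell_j).
$$
We claim that for $\lambda_j$ large enough,
\begin{equation}\label{viol}
\mathcal Y_{j,T}>j\bigl(\mathcal Y_{j,0}+\mathcal Y_{j,\ell_j}+C_{n,k_j}\|f^j\|^{1/k_j}\bigr).
\end{equation}

To prove this, fix $j$, drop it from the notation, and let $\lambda\to\infty$. The Hamiltonian vector field $X$ of $\tilde{\mathsf H}_j$ has $C^i$ norm $O(\lambda^{i+1-k})$. So its flow $\psi^s$, $|s|\leq1$, is bounded in $C^{k-1}$ and is $O(\lambda)$ in $C^k$. Moreover $X(Xf)$ is $O(\lambda^{3-k})$ in $C^k$. Since $k\geq4$, the integral in
$$
f\circ\psi^{-1}=f-Xf+\int_0^1(1-s)\,\bigl(X(Xf)\bigr)\circ\psi^{-s}\,ds
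$$
is bounded in $C^k$. Computing $Xf$, we find that $f\circ\psi^{-1}-\lambda^{1-k}w\sin(\lambda\tilde\varphi)$ is bounded in $C^k$, with support in a fixed compact set. Therefore
$$
\bigl|\partial^k(f\circ\psi^{-1}\circ\phi_{-t})\bigr|\circ\phi_t=\lambda\,|w|\,\nu_t^k\,\bigl|\sin^{(k)}(\lambda\tilde\varphi)\bigr|+O(1).
$$
The Liouville measure is invariant, and $d\tilde\varphi\neq0$ on $\Supp w$. So the Riemann--Lebesgue lemma gives
$$
\lambda^{-1/k}\,\mathcal Y_t\longrightarrow\bigl(2^{-1/2}\|w\,\nu_t^k\|\bigr)^{1/k}\qquad(t=T,\ \ell).
$$
By \eqref{nu}, the limit for $t=T$ is positive and at least $2j$ times the limit for $t=\ell$. The other terms in \eqref{viol} do not depend on $\lambda$. This proves the claim.

We fix $\lambda_j$ so that \eqref{viol} holds and $\|\mathsf H_j\|_{C^{k_j-1}}\leq2^{-j}\eta$. Then $\mathsf H=\sum\mathsf H_j$ is smooth, flat at $0$, and has $C^{r+1}$ norm at most $\eta$. Let $\kappa$ be its time-one map. It is tangent to the identity to infinite order at $0$, and it is $C^r$-close to the identity if $\eta$ is small. The lift $\psi$ equals $\psi_j$ on $\Supp f^j$ for large $j$.

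\medskip\noindent\emph{Step 3: conclusion.} Let $h$ be as in the theorem, and suppose that all the planes containing $\dot\gamma(t)$, $t\in[0,T]$, have curvature less than $\pi^2/T^2$. By compactness there is $\omega\in(0,\pi/T)$ such that $\Rm^h(\cdot,v)v\leq\omega^2\,\id$ for all $v$ in a neighborhood of $\dot\gamma([0,T])$ in $TM$. For large $j$, Lemma \ref{convex} therefore applies to $f^j$, with $k=k_j$ and $\ell=\ell_j$, and $\omega\ell_j<\pi$.

For large $j$, the supports of $f^j\circ\phi^h_{-t}$ at the times $t=0,T,\ell_j$ lie over the region where $h=g$. By \eqref{lift}, the values of $\mathcal Y$ at these times are $\mathcal Y_{j,0}$, $\mathcal Y_{j,T}$ and $\mathcal Y_{j,\ell_j}$. Since $\sin\omega\ell_j\to\sin\omega T>0$, inequality \eqref{maxp} gives
$$
\mathcal Y_{j,T}\leq C_h\bigl(\mathcal Y_{j,0}+\mathcal Y_{j,\ell_j}+C_{n,k_j}\|f^j\|^{1/k_j}\bigr),
$$
with $C_h$ independent of $j$. This contradicts \eqref{viol} for large $j$. \qed

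\appendix
\section{Proof of Lemma \ref{convex}}

The computation is a time-dependent, higher order relative of the Pestov identity. Estimates of this family with weights in the vertical frequency appear, for a different purpose, in \cite{PS}.

We use the calculus of semibasic tensor fields on $TM$, that is, of sections of the pullback of a tensor bundle of $M$ \cite[Chapter 3]{Sh}. Let $\partial$ and $\nabla$ be the vertical and horizontal covariant derivatives, written in an orthonormal frame with summation over repeated indices. The geodesic vector field acts by $X=v_i\nabla_i$. The following facts are standard. Both $\partial$ and $\nabla$ can be integrated by parts against the Liouville measure. We have $[\partial_i,\partial_j]=[\partial_i,\nabla_j]=0$, and hence $X\partial_i-\partial_iX=-\nabla_i$. For a field $U$ of rank $k-1$, the Ricci identity gives
\begin{equation}\label{ricci}
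(X\nabla_i-\nabla_iX)U=\langle\Rm(e_i,v)v,e_j\rangle\,\partial_jU+\mathcal E_i,\qquad|\mathcal E|\leq C_{n,k}|\Rm|\,|v|\,|U| .
\end{equation}

Let $D=\frac\partial{\partial t}+X$, so that $Df_t=0$, and let $U_j=\partial^jf_t$, a symmetric tensor. By induction on $j$,
\begin{equation}\label{DU}
DU_j=-j\Sym\nabla U_{j-1},
\end{equation}
where $\Sym$ is the orthogonal projection onto symmetric tensors. With $\langle\cdot,\cdot\rangle$ denoting the $L^2$ product, set
$$
A=\|U_k\|^2=\mathcal Y^{2k},\qquad B=\langle U_k,\nabla U_{k-1}\rangle .
$$
Note that $A>0$, since $f_t$ is nonzero and compactly supported. The integral of $Xu$ vanishes for every compactly supported function $u$, so these quantities can be differentiated by applying $D$ under the integral sign. Using \eqref{DU} and the symmetry of $U_k$, we get $A'=-2kB$ and
\begin{equation}\label{Bp}
B'=-k\|\Sym\nabla U_{k-1}\|^2-(k-1)\langle U_k,\nabla\nabla U_{k-2}\rangle+\mathcal R,
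\end{equation}
where $\mathcal R=\langle U_k,(X\nabla-\nabla X)U_{k-1}\rangle$.

We bound the first two terms. Since $B=\langle U_k,\Sym\nabla U_{k-1}\rangle$, we have
$$
\|\Sym\nabla U_{k-1}\|^2\geq B^2/A .
$$
Next, write $U=U_{k-2}$ and $\Theta=\nabla_i\partial_iU$. Integrating by parts twice in each case, we find
\begin{gather*}
\langle U_k,\nabla\nabla U\rangle=\langle\partial_i\partial_jU,\nabla_i\nabla_jU\rangle=-\langle\partial_j\Theta,\nabla_jU\rangle=\|\Theta\|^2,\\
B=\langle\partial_i\partial_jU,\nabla_i\partial_jU\rangle=-\langle\partial_j\Theta,\partial_jU\rangle=\langle\Theta,\partial_j\partial_jU\rangle .
\end{gather*}
Integration by parts in the fibers also gives $\|\partial_j\partial_jU\|^2=A$. So $\|\Theta\|^2\geq B^2/A$, and \eqref{Bp} yields
$$
B'+(2k-1)B^2/A\leq\mathcal R .
$$

Plancherel's theorem in the fibers and H\"older's inequality give
$$
\|U_{k-1}\|\leq\|U_k\|^{1-1/k}\|f_t\|^{1/k}=A^{1/2}\,\mathcal Y^{-1}\|f\|^{1/k}.
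$$
By \eqref{ricci} and the hypotheses on the support of $f_t$, it follows that
$$
\mathcal R\leq\omega^2A+C_{n,k}\max|\Rm|\;A\,\mathcal Y^{-1}\|f\|^{1/k}.
$$
Finally $\mathcal Y=A^{1/(2k)}$ satisfies $\mathcal Y'=-\mathcal YB/A$, and so
$$
\mathcal Y''=-\frac{\mathcal Y}A\Bigl(B'+(2k-1)\frac{B^2}A\Bigr)\geq-\frac{\mathcal Y}A\,\mathcal R\geq-\omega^2\mathcal Y-C_{n,k}\max|\Rm|\,\|f\|^{1/k}.
$$
This proves Lemma \ref{convex}. \qed

\end{document}
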